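# The Freese–Nation property of complete Boolean algebras, without elementary submodels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs for the theorem of Fuchino, Koppelberg and Shelah on the $\kappa$-Freese–Nation property of complete Boolean algebras. Its two negative assertions follow from one diagonal argument. Its positive assertion, as stated in 1995, is known to be unprovable in ZFC if suitable large cardinals are consistent. We prove the corrected version, due to Fuchino and Soukup, by well-ordering the algebra directly. We also give a short proof that a correction is necessary: under CH and Chang's conjecture for $\aleph_\omega$, a complete Boolean algebra has the weak Freese–Nation property exactly when it is ccc and has size less than $\aleph_\omega$.

## 1. Introduction

Throughout, $\kappa$ is an infinite regular cardinal, and *small* means of size less than $\kappa$. A Boolean algebra $B$ has the **$\kappa$-FN** if there is a map $f$, assigning a small subset of $B$ to each element of $B$, such that

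$$a\le b\quad\Longrightarrow\quad a\le c\le b\ \text{ for some }c\in f(a)\cap f(b).$$

We call such a $c$ an *interpolant*. The $\aleph_1$-FN is the weak Freese–Nation property (WFN).

### Previous results

The main theorem of Fuchino, Koppelberg and Shelah, the one announced in their abstract, is [FKS, Theorem 6.2]. In the 1995 version it makes three assertions.

* **(a)** If $\mathfrak b\ge\aleph_2$, no infinite complete Boolean algebra has the WFN.
* **(b)** No complete Boolean algebra without the $\kappa$-cc has the $\kappa$-FN.
* **(c)** If $2^{<\kappa}=\kappa$, every $\kappa$-cc complete Boolean algebra has the $\kappa$-FN.

**Assertion (c) cannot be proved as it stands**, unless large cardinals are inconsistent. Its proof uses a characterization by elementary submodels [FKS, Proposition 3.3] that turned out to need extra hypotheses; see the introduction of [FS]. Fuchino, Geschke, Shelah and Soukup [FGSS, Theorem 4.2] then showed, from a supercompact cardinal, that (c) can fail for $\kappa=\aleph_1$ under GCH.

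The strongest correct form of (c) that I know follows from Fuchino and Soukup [FS, Theorem 10]. It uses their weakening of the square principle:

> $\square^{***}_{\kappa,\mu}$: there are sets $A_\gamma\subseteq\mu^+$ ($\gamma<\mu^+$) and a club $D\subseteq\mu^+$ with the following property. If $\delta\in D$ and $\operatorname{cf}\delta\ge\kappa$, then $A_\delta$ is an unbounded subset of $\delta$, and each small subset of $A_\delta$ is contained in some small $A_\gamma\subseteq\delta$ with $\gamma<\delta$.

Let $H(\kappa,\lambda)$ be the conjunction of the following two statements.

* **(H1)** $\nu^{<\kappa}=\nu$ for all cardinals $\nu$ with $\kappa\le\nu<\lambda$ and $\operatorname{cf}\nu\ge\kappa$.
* **(H2)** $\square^{***}_{\kappa,\mu}$ holds for all cardinals $\mu$ with $\kappa<\mu<\lambda$ and $\operatorname{cf}\mu<\kappa$.

Suppose $2^{<\kappa}=\kappa$. Then these are exactly the hypotheses of [FS], where (H1) is phrased using the cofinality of $[\nu]^{<\kappa}$. They hold automatically for $\lambda\le\kappa^{+\omega}$: (H1) follows from Hausdorff's formula, and (H2) is vacuous. They hold for all $\lambda$ if $0^\#$ does not exist [FS, remark after Theorem 10].

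### What is proved here

**Theorem 1.** *Assertions (a) and (b) hold.*

**Theorem 2.** *Let $2^{<\kappa}=\kappa$, and let $B$ be a $\kappa$-cc complete Boolean algebra. If $H(\kappa,|B|)$ holds, then $B$ has the $\kappa$-FN. In particular, (c) holds for algebras of size at most $\kappa^{+\omega}$, and it holds in full if $0^\#$ does not exist.*

Write CC for Chang's conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$. It says that every structure in a countable language with universe $\aleph_{\omega+1}$ has an elementary substructure $Z$ with $|Z|=\aleph_1$ and $|Z\cap\aleph_\omega|=\aleph_0$. The theory ZFC + GCH + CC is consistent relative to a 2-huge cardinal [LMS].

**Theorem 3.** *Assume CC and $2^{\aleph_0}<\aleph_\omega$. Then no complete Boolean algebra of size at least $\aleph_\omega$ has the WFN.*

Thus (a) and (b) are proved exactly as stated, and (c) is proved at the full strength of its known correction. I do not prove the uncorrected (c). Theorem 3 refutes it in every model of CH + CC.

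### What is new

In Theorems 1 and 2, the proofs are new.

The proofs of (a) and (b) in [FKS] pass through Sikorski's extension theorem, a retract lemma and a transfinite game. They then treat $\mathcal P(\omega)/\mathrm{fin}$ and the nonstationary ideal separately, the latter with elementary submodels. Section 2 replaces all this by one recursion, starting from the definition.

The known proof of Theorem 2 builds Jensen matrices of elementary submodels [FS, Theorem 7]. It combines them with the chain lemmas of [FKS] to obtain a submodel characterization of the $\kappa$-FN, which is then applied to $B$. Later treatments of related problems first construct high or sage Davies trees of submodels [SS, BDMY]. Section 3 needs none of these constructions. It works only with subsets of $B$ closed under joins and meets, and it uses the square principle directly.

As far as I know, the statement of Theorem 3 is also new. The counterexamples in [FGSS] are a specially constructed algebra, and the Cohen algebra on $\aleph_\omega$ generators in a forcing extension of a model of GCH + CC. Theorem 3 needs no forcing and applies to every sufficiently large complete algebra.

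Several ideas are borrowed. Long towers as an obstruction to the $\kappa$-FN come from [FKS]. Making initial segments into unions of few closed sets goes back to Davies [D]. That idea was applied to Freese–Nation maps by Milovich [M], whose recursion is close to (2) below, and by D. and L. Soukup [SS, §12]. The sets $K_i(A)$ in Lemma 4 are a stripped-down form of the matrix entries in [FS]. Chang's conjecture was used against the WFN of a partial order in [FS, Theorem 12]. No result of these papers is used in Sections 2–4, apart from the facts about $0^\#$ and consistency quoted above.

## 2. Proof of Theorem 1

In case (a), put $\mu=\aleph_0$ and $\kappa=\aleph_1$. In case (b), put $\mu=\kappa$. For $g,h:\mu\to\mu$, write $g<^*h$ if $g(i)<h(i)$ for all sufficiently large $i$, and define $\le^*$ similarly.

In both cases, *any family of at most $\kappa$ functions $\mu\to\mu$ has a $<^*$-upper bound*. In (a) this is the hypothesis. In (b), the functions $g_\alpha$ ($\alpha<\kappa$) are bounded by $i\mapsto\sup_{\alpha\le i}(g_\alpha(i)+1)$.

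In both cases the complete algebra $B$ contains pairwise disjoint nonzero elements $a_{ij}$ ($i,j<\mu$). For $h:\mu\to\mu$, $\zeta<\mu$ and $c\in B$, put

$$b(h,\zeta)=\bigvee\{a_{ij}:\zeta\le i<\mu,\ j<h(i)\},\qquad g_c(i)=\min\{j:a_{ij}\not\le c\},$$

with $\min\emptyset=0$. Then

$$b(h,\zeta)\le c\le b(h',0)\quad\Longrightarrow\quad h\le^* g_c. \tag{1}$$

Indeed, for $i\ge\zeta$ the set defining $g_c(i)$ contains $h'(i)$ and contains no $j<h(i)$.

Suppose $f$ witnesses the $\kappa$-FN. Recursively, for $\beta\le\kappa$, choose $h_\beta$ that is $<^*$-above all the functions

$$h_\alpha\ \text{ and }\ g_c\qquad\big(\alpha<\beta,\ \ \zeta<\mu,\ \ c\in f(b(h_\alpha,\zeta))\big).$$

There are at most $\kappa$ of these. Let $b=b(h_\kappa,0)$. For each $\alpha<\kappa$ we have $b(h_\alpha,\zeta)\le b$ for some $\zeta$. Let $c_\alpha$ be an interpolant for this inequality.

If $\alpha<\beta<\kappa$, the choice of $h_\beta$ and (1) give

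$$g_{c_\alpha}<^*h_\beta\le^*g_{c_\beta}.$$

So the $c_\alpha$ are $\kappa$ distinct elements of $f(b)$, a contradiction. ∎

## 3. Proof of Theorem 2

Call a subset of $B$ **closed** if it contains the join and the meet of each of its nonempty subsets. Call it **piecewise closed** if it is a union of fewer than $\kappa$ closed sets. Singletons are closed, so small sets are piecewise closed. By regularity, a union of fewer than $\kappa$ piecewise closed sets is piecewise closed.

We shall well-order $B$ so that all initial segments are piecewise closed, and then read off the map $f$.

Let $\langle X\rangle$ be the least closed set containing $X$. We need two standard facts.

* **(C1)** $\langle X\rangle=\bigcup\{\langle x\rangle:x\subseteq X\text{ is small}\}$.
* **(C2)** Suppose $\kappa<\lambda\le|B|$, and the cardinal $\lambda$ is not the successor of a cardinal of cofinality less than $\kappa$. Then $|X|<\lambda$ implies $|\langle X\rangle|<\lambda$.

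To see these, note that every join or meet in $B$ equals that of a small subfamily. Otherwise there would be a strictly monotone $\kappa$-sequence, whose successive differences would violate the $\kappa$-cc. By regularity, the right side of (C1) is therefore closed, which proves (C1).

For (C2), choose a cardinal $\nu$ with $|X|+\kappa\le\nu<\lambda$ and $\operatorname{cf}\nu\ge\kappa$. We obtain $\langle X\rangle$ in $\kappa$ rounds of adding small joins and meets. By (H1), the size never exceeds $\nu$.

**Lemma 4.** *Every closed set $C$ of size $\lambda>\kappa$ is the union of an increasing sequence $(T_\alpha)_{\alpha<\lambda}$ of piecewise closed sets of size less than $\lambda$, such that $T_\alpha=\bigcup_{\beta<\alpha}T_\beta$ whenever $\operatorname{cf}\alpha\ge\kappa$.*

*Proof.* If (C2) applies to $\lambda$, enumerate $C=\{c_\xi:\xi<\lambda\}$ and put $T_\alpha=\langle\{c_\xi:\xi<\alpha\}\rangle$. This works by (C1) and (C2). It is the only case when $|B|\le\kappa^{+\omega}$.

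Otherwise $\lambda=\mu^+$ with $\operatorname{cf}\mu<\kappa<\mu$. Identify the set $C$ with $\lambda$; in the rest of this proof, inequalities refer to the order of the ordinals. Take $(A_\gamma)$ and $D$ from (H2). Fix cardinals $\mu_i<\mu$ ($i<\operatorname{cf}\mu$) cofinal in $\mu$, and surjections $e_\alpha:\mu\to\alpha+1$ for $\alpha<\lambda$. For $A\subseteq\lambda$, put

$$K_i(A)=\big\langle\{e_\alpha(\xi):\alpha\in A,\ \xi<\mu_i\}\big\rangle\subseteq\lambda .$$

If $A$ is small, then $|K_i(A)|<\mu$ by (C2) applied to $\mu$. We may therefore shrink the club $D$ so that, for all $i$,

$$K_i(A_\gamma)\subseteq\delta\qquad\text{whenever }\gamma<\delta\in D\text{ and }A_\gamma\text{ is small}.$$

Let $S=\{\delta\in D:\operatorname{cf}\delta\ge\kappa\}$. We claim that for $\delta\in S$,

$$\delta=\bigcup_{i<\operatorname{cf}\mu}K_i(A_\delta).$$

The inclusion $\subseteq$ holds because $A_\delta$ is unbounded in $\delta$. Conversely, by (C1), each element of $K_i(A_\delta)$ lies in $K_i(x)$ for some small $x\subseteq A_\delta$. This $x$ is contained in a small $A_\gamma$ with $\gamma<\delta$, so $K_i(x)\subseteq K_i(A_\gamma)\subseteq\delta$.

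Thus each $\delta\in S$ is piecewise closed. The set $S$ is unbounded in $\lambda$ and contains its limit points below $\lambda$ of cofinality at least $\kappa$. Its increasing enumeration is the required sequence. ∎

A *list* of a set is a transfinite sequence with that set as its range, with repetitions allowed. Call a list **good** if the range of each proper initial segment is piecewise closed.

**Lemma 5.** *Every piecewise closed set has a good list.*

*Proof.* The concatenation of good lists of sets $P_\alpha$ ($\alpha<\theta$) is good, provided that $\bigcup_{\beta<\alpha}P_\beta$ is piecewise closed for every $\alpha<\theta$. We use this in an induction on the size $\lambda$ of the set.

If $\lambda\le\kappa$, any list of length $\lambda$ is good.

Let $\lambda>\kappa$. Given a closed set of size $\lambda$, take $(T_\alpha)$ from Lemma 4. Each $T_\alpha$ has a good list by induction. Each union $\bigcup_{\beta<\alpha}T_\beta$ is piecewise closed: it equals $T_\alpha$ if $\operatorname{cf}\alpha\ge\kappa$, and otherwise it is the union of fewer than $\kappa$ of the $T_\beta$. Concatenate the lists.

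Finally, a piecewise closed set of size $\lambda$ is a union of fewer than $\kappa$ closed sets of size at most $\lambda$. Concatenate their good lists. ∎

**The map $f$.** Take a good list of $B$ and keep only first occurrences. This gives a well-order $\prec$ of $B$ such that, for each $b$,

$$\{a:a\prec b\}=\bigcup\mathcal C_b$$

for a small family $\mathcal C_b$ of closed sets. Let $R(b)$ consist of the elements

$$\bigvee\{a\in C:a\le b\}\quad\text{and}\quad\bigwedge\{a\in C:a\ge b\}\qquad(C\in\mathcal C_b),$$

omitting empty joins and meets. Then $R(b)$ is a small set of $\prec$-predecessors of $b$. Whenever $a\prec b$ is comparable with $b$ in $B$, some member of $R(b)$ lies between $a$ and $b$.

Define by recursion on $\prec$

$$f(b)=\{b\}\cup\bigcup_{c\in R(b)}f(c). \tag{2}$$

Each $f(b)$ is small, by regularity.

We show that any two comparable elements $a,b$ have an interpolant, by induction on the $\prec$-later of the two, say $b$. If $a=b$, take $b$. Otherwise choose $c\in R(b)$ between $a$ and $b$. Both $a$ and $c$ precede $b$, so some element of $f(a)\cap f(c)$ lies between $a$ and $c$. Since $f(c)\subseteq f(b)$, it is an interpolant for $a$ and $b$. This proves Theorem 2. ∎

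## 4. Proof of Theorem 3

Assume CC and $2^{\aleph_0}<\aleph_\omega$. Suppose that $B$ is complete, $|B|\ge\aleph_\omega$, and $f$ witnesses the WFN. By Theorem 1, $B$ is ccc.

**Step 1: disjoint large elements.** Write $B{\restriction}a=\{b:b\le a\}$, and call $a$ *large* if $|B{\restriction}a|\ge\aleph_\omega$. We claim that every large $a$ has two disjoint large elements below it.

Suppose not. A large element is not an atom, so it splits into two disjoint nonzero parts. Below $a$, at least one of the parts is not large. Hence the nonzero elements that are not large are dense below $a$. By the ccc, $a$ is the join of a countable antichain $U$ of such elements, and

$$B{\restriction}a\cong\prod_{u\in U}B{\restriction}u .$$

For $k<\omega$ we have $\aleph_k^{\aleph_0}=\aleph_k\cdot2^{\aleph_0}<\aleph_\omega$. So the sizes $|B{\restriction}u|$ are unbounded in $\aleph_\omega$. Split $U$ into two sets on each of which these sizes are unbounded. Their joins are disjoint and large, a contradiction.

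Applying the claim repeatedly, fix pairwise disjoint large elements $a_n$ ($n<\omega$). For each $n$, fix distinct elements $d_{n,\xi}\le a_n$ ($\xi<\aleph_\omega$).

**Step 2: coding countable sets.** For a partial function $p$ from $\omega$ to $\aleph_\omega$, and for $c\in B$, put

$$b_p=\bigvee_{n\in\operatorname{dom}p}d_{n,p(n)},\qquad s(c)=\{\xi:c\wedge a_n=d_{n,\xi}\text{ for some }n\}.$$

Each $s(c)$ is countable. Moreover,

$$p\subseteq q\ \text{ and }\ b_p\le c\le b_q\quad\Longrightarrow\quad\operatorname{ran}p\subseteq s(c), \tag{3}$$

because for $n\in\operatorname{dom}p$ both $b_p\wedge a_n$ and $b_q\wedge a_n$ equal $d_{n,p(n)}$.

**Step 3: diagonalization.** Given countable sets $s_\eta$ ($\eta<\aleph_\omega$), some nonempty countable subset of $\aleph_\omega$ is contained in none of them. To get one, pick for each $n$ a point of $\aleph_\omega\setminus\bigcup_{\eta<\aleph_n}s_\eta$.

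We can therefore recursively choose nonempty countable sets $x_\beta\subseteq\aleph_\omega$, for $\beta<\aleph_{\omega+1}$, such that

$$x_\beta\not\subseteq s(c)\qquad\text{whenever }\alpha<\beta,\ \operatorname{ran}p=x_\alpha\text{ and }c\in f(b_p). \tag{4}$$

Indeed, at stage $\beta$ there are at most $\aleph_\omega\cdot2^{\aleph_0}=\aleph_\omega$ sets $s(c)$ to consider.

Write $x_\alpha=\{t_n(\alpha):n<\omega\}$, and apply CC to the structure $(\aleph_{\omega+1},(t_n)_{n<\omega})$. This gives an uncountable $Z$ such that the countable set $X=Z\cap\aleph_\omega$ includes $x_\alpha$ for all $\alpha\in Z$.

Fix a surjection $q:\omega\to X$. For $\alpha\in Z$, let $p_\alpha$ be the restriction of $q$ to $q^{-1}[x_\alpha]$, and let $c_\alpha$ be an interpolant for $b_{p_\alpha}\le b_q$. If $\alpha<\beta$ are in $Z$, then $x_\beta\subseteq s(c_\beta)$ by (3), while $x_\beta\not\subseteq s(c_\alpha)$ by (4). So the $c_\alpha$ are uncountably many distinct elements of $f(b_q)$, a contradiction. ∎

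Theorems 1–3 together give a complete classification.

**Corollary 6.** *Under CH + CC, a complete Boolean algebra has the WFN if and only if it is ccc and has size less than $\aleph_\omega$.*

This agrees with the bound "at most $\aleph_\omega$" in Theorem 2, since by a classical theorem of Pierce no complete Boolean algebra has size exactly $\aleph_\omega$.

Under GCH + CC, the complete algebra adding $\aleph_\omega$ Cohen reals is ccc, has size $\aleph_{\omega+1}$, and fails the WFN. So, granted the consistency of GCH + CC, the unconditional bound $|B|\le\kappa^{+\omega}$ in Theorem 2 is optimal for $\kappa=\aleph_1$.

## References

Theorem numbers refer to the arXiv versions.

**[BDMY]** W. Brian, A. Dow, D. Milovich and L. Yengulalp, *Telgársky's conjecture may fail*, Israel J. Math. 242 (2021), 325–358. arXiv:1912.03327.

**[D]** R. O. Davies, *Covering the plane with denumerably many curves*, J. London Math. Soc. 38 (1963), 433–438.

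**[FGSS]** S. Fuchino, S. Geschke, S. Shelah and L. Soukup, *On the weak Freese–Nation property of complete Boolean algebras*, Ann. Pure Appl. Logic 110 (2001), 89–105. arXiv:math/9911230.

**[FKS]** S. Fuchino, S. Koppelberg and S. Shelah, *Partial orderings with the weak Freese–Nation property*, Ann. Pure Appl. Logic 80 (1996), 35–54. arXiv:math/9508220.

**[FS]** S. Fuchino and L. Soukup, *More set-theory around the weak Freese–Nation property*, Fund. Math. 154 (1997), 159–176. arXiv:math/9605208.

**[LMS]** J.-P. Levinski, M. Magidor and S. Shelah, *Chang's conjecture for $\aleph_\omega$*, Israel J. Math. 69 (1990), 161–172.

**[M]** D. Milovich, *The $(\lambda,\kappa)$-Freese–Nation property for boolean algebras and compacta*. arXiv:1204.5124.

**[SS]** D. T. Soukup and L. Soukup, *Infinite combinatorics plain and simple*, J. Symbolic Logic 83 (2018). arXiv:1705.06195.
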